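\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\def\d{{\operatorname{d}}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\sn{\operatorname{sn}}
\def\cn{\operatorname{cn}}
\def\dn{\operatorname{dn}}
\def\KK{\mathcal{K}}

\begin{document}

\title{The range of hypergeometric formulas for four-dimensional lattice sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rogers expressed the lattice sum $F(1,1,1,x)$ in terms of hypergeometric and modular functions, and expected a general formula for $F(a,b,c,d)$. We will show that no general formula of this kind exists. Among all linear families of parameters, of any dimension, his is the only one on which the sum satisfies an algebraic differential equation. We will also find hypergeometric integrals for two sums which he left unevaluated.
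\end{abstract}

\section{Introduction}

The purpose of this paper is to decide which families of lattice sums, of a type that appears in the study of Mahler measures, can be reduced to hypergeometric functions. The sums were introduced by Rogers \cite{Ro}, who used them to restate a number of Boyd's conjectures \cite{Bo} as identities between series.

\begin{definition}
For positive real $a,b,c,d$, let
\begin{multline*}
F(a,b,c,d):=(a+b+c+d)^2\\
\times\sum_{n_i=-\infty}^{\infty}\frac{(-1)^{n_1+n_2+n_3+n_4}}
{\left(a(6n_1+1)^2+b(6n_2+1)^2+c(6n_3+1)^2+d(6n_4+1)^2\right)^2},
\end{multline*}
summed over expanding cubes, and let $F(b,c):=F(1,b,c,bc)$.
\end{definition}

For example, Deninger's conjecture for conductor $15$, which was proved by Rogers and Zudilin \cite{RZ2}, takes the form
\begin{equation*}
F(3,5)=\frac{\pi^2}{15}\,{_3F_2}\left(\substack{\frac12,\frac12,\frac12\\1,\frac32};\frac1{16}\right).
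\end{equation*}
One of the main results of \cite{Ro} evaluates a whole family of sums. If $x>0$ and $q=e^{-\pi x/\sqrt{12}}$, then
\begin{equation}\label{rogers}
\frac{F(1,1,1,x^2)}{(3+x^2)^2}=\frac{\pi^2}{24\sqrt3\,x}\Im\int_0^{iq}\prod_{n=1}^\infty\frac{(1-u^{3n})^9}{(1-u^n)^3}\,\d u,
\end{equation}
and the integral reduces to a $_4F_3$ function and an integral of a $_2F_1$ function, whose arguments are modular functions of $q$ \cite[Theorems 4.5 and 4.6]{Ro}. Rogers expected that a general formula for $F(a,b,c,d)$ could be found. Rogers and Yuttanan \cite{RY} later described the summation of $F(b,c)$, for arbitrary $b$ and $c$, as their ultimate goal.

Subsequent progress has concerned individual values. Formulas for $F(2,9)$ and $F(5,9)$ appear in \cite{RY}, and formulas for $F(1,5)$, $F(2,3)$, $F(3,7)$, $F(6,7)$ and $F(3/2,7)$ appear in \cite{RZ1}. Zudilin \cite{Zu} and Brunault \cite{Br} turned the method of \cite{RZ1} into general identities between $L$-values and regulator integrals. Those integrals are taken on a modular curve which changes with the parameters. As far as we know, \eqref{rogers} is still the only continuous family of values of $F$ that has been evaluated.

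We will prove that this is unavoidable. Call an analytic function $y(x_1,\dots,x_r)$ \emph{differentially algebraic} if the variables $x_i$, the function $y$, and finitely many of its partial derivatives satisfy a nonzero polynomial equation over $\mathbb C$. Since $F$ is homogeneous of degree zero, we can regard it as a function on the open tetrahedron $\Delta\subset\mathbb P^3(\mathbb R)$ where the coordinates are positive.

\begin{theorem}\label{main}
Let $\Lambda\subseteq\mathbb P^3(\mathbb R)$ be a line, a plane, or the whole space, and suppose that $\Lambda$ meets $\Delta$. The restriction of $F(a,b,c,d)$ to $\Lambda\cap\Delta$ is differentially algebraic if and only if $\Lambda$ is one of the four lines on which three of the parameters are equal. Furthermore, $F(b,c)$ is not differentially algebraic as a function of $(b,c)$.
\end{theorem}

Thus $F(a,b,c,x)$ has a hypergeometric formula in $x$ exactly when $a=b=c$, and there is no value of $b$ for which $F(b,x)$ has one. The statements in several variables exclude much more. We will see in Corollary \ref{noformula} that $F(b,c)$ has no formula even if we allow hypergeometric functions of many variables together with \emph{arbitrary} analytic functions of one variable. For $F(a,b,c,d)$ we can allow arbitrary analytic functions of two variables. In the one-dimensional case, linearity can be replaced by a local condition.

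\begin{theorem}\label{curves}
Let $a_1(x),\dots,a_4(x)$ be algebraic functions which are real analytic at $x=0$, and positive for small $x>0$. Suppose that some, but not all, of them vanish at $0$, and that those zeros are simple. Then $F(a_1(x),\dots,a_4(x))$ is differentially algebraic if and only if three of the functions $a_j$ coincide.
\end{theorem}

The proofs have two parts. In Section \ref{sec:dirichlet} we will continue $F$ to complex parameters, and extract a Dirichlet series whose exponents are square roots of values of quadratic forms. By an argument which goes back to Ostrowski \cite{Os}, a differential equation forces most of those exponents to be rational combinations of earlier ones. The difficulty is that the signs in the lattice sum can make exponents disappear, and this really happens for $F(1,1,1,x)$ because of Jacobi's identity for $\eta^3$. In Section \ref{sec:eta} we will show that no other product of three eta functions has comparable cancellation. Sections \ref{sec:one} and \ref{sec:several} complete the proofs. Finally, in Section \ref{sec:new} we will evaluate $F(1,2,8,8)$ and $F(1,1,4,8)$, which were left as $q$-series in \cite[Section 5]{Ro}.

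\section{Hypergeometric formulas and differential equations}

We must first say what counts as a formula. The following definition is a form of Kolchin's differential type \cite{Ko}.

\begin{definition}
A holomorphic function of any number of variables has type $p$ if its partial derivatives of order at most $n$ generate a field of transcendence degree $O(n^p)$ over $\mathbb C$. A formula of type $p$ is a finite composition of functions of type $p$ and of complex conjugation, defined on a nonempty open set of real parameters.
\end{definition}

Type $0$ includes algebraic functions, exponentials, logarithms and modular forms. It includes all solutions of linear differential systems of finite rank with algebraic coefficients, and hence the $_pF_q$, Meijer, Appell and Lauricella functions with fixed parameters. In one variable, type $0$ is the same as differentially algebraic, and it is preserved by algebraic operations, composition, inversion and indefinite integration. In particular, \eqref{rogers} and each of the formulas in \cite[Theorem 4.6]{Ro} are piecewise of type $0$. On the other hand, \emph{every} holomorphic function of $p$ variables has type $p$.

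\begin{corollary}\label{noformula}
There is no formula of type $2$ for $F(a,b,c,d)$, and no formula of type $1$ for $F(b,c)$. For fixed $a,b,c>0$, the function $F(a,b,c,x)$ has a formula of type $0$ if and only if $a=b=c$, and $F(b,x)$ never has one.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and \eqref{rogers}, it is enough to show that a formula $y$ of type $p$ in $r>p$ variables is differentially algebraic. We use the counting argument of Hilbert and Ostrowski (see \cite{Os}). Conjugations can be removed by replacing functions $g(z)$ with $\overline{g(\bar z)}$, which have the same type. By the chain rule, the derivatives of $y$ of order at most $n$ are polynomials in the derivatives of order at most $n$ of its finitely many constituents, evaluated at their arguments. Substitution preserves algebraic relations, so these generate a field of transcendence degree $O(n^p)$. Since $y$ has $\binom{n+r}{r}$ derivatives of order at most $n$, they are algebraically dependent for large $n$.
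\end{proof}

By continuity, the corollary also excludes a formula which is only asserted at the rational points of an open set. Notice that being differentially algebraic is unaffected by an invertible algebraic change of variables, or by multiplication by a nonzero algebraic function. Both operations transform the derivatives of bounded order by an invertible matrix of algebraic functions.

\section{Reduction of $F(a,b,c,d)$ to a Dirichlet series}\label{sec:dirichlet}

Let $\chi(n)=\left(\frac{12}{n}\right)$, and for $n\in\mathbb N^4$ write $\chi(n)=\chi(n_1n_2n_3n_4)$, where $\mathbb N=\{1,2,\dots\}$. For real $a>0$ we will use the notation
\begin{equation*}
e_a:=\eta(iat)=\sum_{n=1}^\infty\chi(n)q^{an^2},\qquad q=e^{-\pi t/12}.
\end{equation*}
The partial sums of this series are $O(q^a)$ uniformly, so termwise integration gives the representation used in \cite{Ro} and \cite{RY}:
\begin{equation}\label{integral}
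F(a,b,c,d)=\frac{\pi^2(a+b+c+d)^2}{144}\int_0^\infty e_ae_be_ce_d\;t\,\d t.
\end{equation}

Fix a nonempty proper subset $I$ of $\{1,2,3,4\}$, and consider a family
\begin{equation}\label{family}
a_j=x\,\alpha_j(x,u)\quad(j\in I),\qquad a_j=\alpha_j(x,u)\quad(j\notin I).
\end{equation}
Here $u$ is a list of $r-1\ge0$ variables, and the $\alpha_j$ are algebraic functions which are real analytic and positive near a point $(0,u_0)$. Set
\begin{equation*}
A_n=\sum_{j\in I}\frac{n_j^2}{\alpha_j},\quad B_n=\sum_{j\notin I}n_j^2\alpha_j,\quad
\lambda_n=\sqrt{A_nB_n},\quad \nu=2-\frac{|I|}2,\quad x=\Big(\frac{\pi}{6s}\Big)^2.
\end{equation*}
Apply $\eta(it)=t^{-1/2}\eta(i/t)$ to the factors of \eqref{integral} with $j\in I$, and recall that
$\int_0^\infty t^{\nu-1}e^{-A/t-Bt}\,\d t=2(A/B)^{\nu/2}K_\nu(2\sqrt{AB})$.
This gives a Bessel expansion of the usual kind \cite{Te}:
\begin{equation*}
F(a_1,a_2,a_3,a_4)=\frac{\pi^2(a_1+a_2+a_3+a_4)^2}{72\,x^{\nu/2}\prod_{j\in I}\sqrt{a_j}}\sqrt{\frac{\pi}{2s}}\;G(s,u),
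\end{equation*}
where
\begin{equation}\label{G}
G(s,u):=\sqrt{\frac{2s}{\pi}}\sum_{n\in\mathbb N^4}\chi(n)\Big(\frac{A_n}{B_n}\Big)^{\nu/2}K_\nu(s\lambda_n).
\end{equation}
The interchange of sum and integral is valid because $\lambda_n\gg|n|$. Hence $F$ is differentially algebraic on the family \eqref{family} if and only if $G$ is. We will remove the Bessel functions by moving $s$ up a vertical line, as in Bohr's theory of almost periodic functions.

\begin{proposition}\label{limit}
Let $\mu_n=(\lambda_n,\nabla_u\lambda_n)\in\mathbb R^r$ and $\rho_n=(A_n/B_n)^{\nu/2}\lambda_n^{-1/2}$, both evaluated at $(0,u_0)$. There are $\delta>0$ and a sequence $T\to\infty$ such that
\begin{equation}\label{D}
G\Big(iT+w,\;u_0+\frac{v}{iT}\Big)\longrightarrow D(w,v):=\sum_{n\in\mathbb N^4}\chi(n)\rho_n\,e^{-\mu_n\cdot(w,v)},
\end{equation}
locally uniformly for $\Re w>1$ and $|v|<\delta/2$. If $G$ is differentially algebraic, then so is $D$.
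\end{proposition}

\begin{proof}
Write $\lambda_n^0=\lambda_n(0,u_0)$, and consider the connected region
\begin{equation*}
\Re s>1,\qquad |s|>1/\delta,\qquad |u-u_0|<\delta/|s|.
\end{equation*}
In this region every $\alpha_j$ differs from its value at $(0,u_0)$ by a factor $1+O(\delta/|s|)$. The same is true of $A_n$, $B_n$ and $\lambda_n$, uniformly in $n$. Thus $s\lambda_n=\lambda_n^0(s+O(\delta))$, and $\Re(s\lambda_n)\ge\lambda_n^0/2$ if $\delta$ is small. Now
\begin{equation*}
K_\nu(z)=\sqrt{\frac{\pi}{2z}}\,e^{-z}\left(1+O(1/|z|)\right)
\end{equation*}
for large $z$ with $\Re z>0$. The $n$th term of \eqref{G}, including the factor $\sqrt{2s/\pi}$, is therefore $O(\rho_ne^{-\lambda_n^0/2})$. It follows that $G$ is holomorphic in the region, and that limits can be taken termwise.

By Dirichlet's approximation theorem and a diagonal argument, there is a sequence $T\to\infty$ along which $e^{iT\lambda_n^0}\to1$ for every $n$. If $s=iT+w$ and $u=u_0+v/(iT)$, then for fixed $n$
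\begin{equation*}
s\lambda_n=iT\lambda_n^0+\mu_n\cdot(w,v)+O(1/T).
\end{equation*}
This proves \eqref{D}.

A differential equation for $G$ holds throughout the region by analytic continuation. The substitutions in \eqref{D} are affine and invertible, so the functions on the left satisfy nonzero equations of bounded order and bounded total degree. Normalize each equation so that its largest coefficient has modulus one, and pass to a convergent subsequence. The limit is a nonzero equation for $D$.
\end{proof}

Next consider any series $D(z)=\sum_{\mu\in M}\gamma_\mu e^{-\mu\cdot z}$, with $M\subset\mathbb R^r$ and all $\gamma_\mu\ne0$, which converges absolutely for $z=(w,v)$ in a region like that of \eqref{D}. We call the elements of $M$ \emph{exponents}, and we call the first coordinate of an exponent its \emph{size}. We assume that the sizes are positive, and that only finitely many exponents have size below any given bound. An exponent is \emph{new} if it is not a rational linear combination of the other exponents of smaller or equal size. The case $r=1$ of the next proposition is due to Ostrowski \cite{Os}, and our proof is a version of his linearization argument.

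\begin{proposition}\label{ostrowski}
If $D$ is differentially algebraic, then some nonzero polynomial vanishes at every new exponent. In particular:
\begin{itemize}
\item[(i)] if $r=1$, the exponents span a finite-dimensional vector space over $\mathbb Q$;
\item[(ii)] if $r\ge2$, the directions of the new exponents are not dense in any nonempty open subset of $\mathbb P^{r-1}(\mathbb R)$.
\end{itemize}
\end{proposition}

\begin{proof}
Substituting $D$ into its equation gives $\sum_\mu p_\mu(z)e^{-\mu\cdot z}=0$, where the $p_\mu$ are polynomials of bounded degree. All of them vanish. Otherwise, letting $w\to+\infty$ isolates the finitely many nonzero terms of least size, and contradicts the linear independence of exponentials over polynomials. Extracting the coefficient of a suitable monomial in $z$, we obtain a nonzero polynomial $P(\dots,Y_\beta,\dots)$ with constant coefficients, such that $P(\dots,\partial^\beta D,\dots)=0$ as a formal series. Choose such a $P$ of least total degree.

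Let $P_\beta$ be the series obtained by substituting $D$ into $\partial P/\partial Y_\beta$. By minimality, these series are not all zero. Let $\kappa$ be the lexicographically least exponent that occurs in any of them, and let $p_\beta$ be its coefficient in $P_\beta$. Then $L(\mu):=\sum_\beta p_\beta(-\mu)^\beta$ is a nonzero polynomial.

Suppose that $\mu$ is new. There is a $\mathbb Q$-linear map $\phi:\mathbb R^r\to\mathbb Q$ with $\phi(\mu)=1$, which kills all of the other exponents of smaller or equal size. The rule $e^{-\xi\cdot z}\mapsto\phi(\xi)e^{-\xi\cdot z}$ defines a derivation $\partial_\phi$ of formal series, and so
\begin{equation*}
\sum_\beta P_\beta\;\partial_\phi\partial^\beta D=0.
\end{equation*}
Here $\partial_\phi\partial^\beta D$ equals $\gamma_\mu(-\mu)^\beta e^{-\mu\cdot z}$ plus terms of larger size. The coefficient of $e^{-(\kappa+\mu)\cdot z}$ on the left is $\gamma_\mu L(\mu)$, and therefore $L(\mu)=0$.

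If $r=1$, there are only finitely many new exponents, and they span the rest by induction. If $r\ge2$, suppose that the directions of the new exponents are dense in an open set. A bounded set contains only finitely many exponents, so each point of the open set is a limit of directions of new exponents which tend to infinity. The leading homogeneous part of $L$ then vanishes on an open set, which is impossible.
\end{proof}

\section{Cancellation in products of two and three eta functions}\label{sec:eta}

\begin{definition}
A series $\sum_{R>0}\gamma(R)q^R$ is thin if the numbers $\sqrt R$, with $\gamma(R)\ne0$, all lie in one finitely generated subfield of $\mathbb R$.
\end{definition}

Thinness is preserved by addition, and by rescaling the exponents. The algebraic numbers in a finitely generated field form a number field, so a series with rational exponents is thin precisely when it is supported on finitely many classes of $\mathbb Q^\times/\mathbb Q^{\times2}$. The basic example is Jacobi's series
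\begin{equation}\label{jacobi}
e_1^3=\sum_{m=1}^\infty\chi_{-4}(m)\,m\,q^{3m^2}.
\end{equation}

We will require a theorem of Vign\'eras (see \cite{Vi} and \cite{Bru}). Suppose that a nonzero cusp form of weight $\frac32,\frac52,\frac72,\dots$ on $\Gamma_0(N)$, with any character, is supported on finitely many square classes. Then its weight is $\frac32$, and it is a linear combination of the series
\begin{equation}\label{unary}
\sum_{m=1}^\infty\psi(m)\,m\,q^{hm^2},
\end{equation}
with $h\in\mathbb N$ and $\psi$ an odd primitive character. By \cite{Sh}, the series \eqref{unary} has character $\psi\cdot\left(\frac{-4h}{\cdot}\right)$. If $a\in\mathbb N$ and we write $q=e^{2\pi i\tau}$, then $e_a=\eta(24a\tau)$ is a cusp form of weight $\frac12$ with a real character.

Lemke Oliver \cite{LO} classified the eta quotients which equal a single theta function. In the next theorem we have to allow arbitrary linear combinations of theta functions, as well as irrational parameters.

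\begin{theorem}\label{thin}
Let $a,b,c$ be positive real numbers. Then $e_ae_b$ is never thin, and $e_ae_be_c$ is thin if and only if $a=b=c$.
\end{theorem}

\begin{proof}
We begin with the irrational cases. First notice that if $a,a'>0$, then the numbers $\sqrt{am^2+a'}$, with $m$ prime to $6$, cannot all lie in a finitely generated field $\KK$. They would belong to the integral closure of $\mathbb Z[a,a',1/(aa')]$ in $\KK$. That ring is finitely generated, so it maps to a number field, and hence to $\mathbb F_p$ for infinitely many primes $p$. For such a prime $p\ge5$, every value of $am^2+a'$ would be a square in $\mathbb F_p$. This contradicts $\sum_{m\bmod p}\big(\frac{am^2+a'}p\big)=\pm1$.

If $a/b$ is irrational, then $q^{am^2+b}$ has coefficient $\chi(m)$ in $e_ae_b$, so the product is not thin. Now suppose that the ratios of $a,b,c$ are not all rational. The integer relations among $a,b,c$ form a group of rank at most one. A nonzero relation has coefficients of both signs, and if one exists we order the parameters so that the coefficients of $b$ and $c$ have opposite signs. An equation $an_1^2+bn_2^2+cn_3^2=am^2+b+c$ gives a relation whose last two coefficients are nonnegative, and so it forces $(n_1,n_2,n_3)=(m,1,1)$. Thus $q^{am^2+b+c}$ has coefficient $\chi(m)$, and $e_ae_be_c$ is not thin.

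In the remaining cases we can assume that the parameters are integers. The product $e_ae_b=\sum\gamma(R)q^R$ is a nonzero cusp form of weight one, so $\sum_{R\le X}\gamma(R)^2\gg X$ by the Rankin--Selberg theorem. Since $\gamma(R)=O(R^\varepsilon)$ by the divisor bound, thinness would make this sum $O(X^{1/2+2\varepsilon})$. This proves the first assertion.

Finally, suppose that $e_ae_be_c$ is thin, and that the integers $a,b,c$ are not all equal. By Vign\'eras's theorem the product is a combination of the series \eqref{unary}. Forms with different characters are linearly independent, so we only need those series which have the same character as the product. Therefore
\begin{equation}\label{decomp}
e_ae_be_c=\sum_h\gamma_h\sum_{m=1}^\infty\psi_h(m)\,m\,q^{hm^2},
\end{equation}
where the outer sum is finite, and $\psi_h$ is a real, odd, primitive character which depends only on the square class of $h$. Let $f_h\ge3$ be its conductor. Comparing the lowest terms shows that $\gamma_{a+b+c}=1$.

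For a real odd primitive character $\psi$ of conductor $f$, the function $\vartheta(t)=\sum_m\psi(m)me^{-\pi m^2t/f}$ satisfies $\vartheta(1/t)=t^{3/2}\vartheta(t)$. The inner sum in \eqref{decomp} is $\vartheta(hf_ht/12)$. Replacing $t$ by $1/t$, we obtain
\begin{equation}\label{dual}
e_{1/a}e_{1/b}e_{1/c}=\sum_h\gamma_h^*\sum_{m=1}^\infty\psi_h(m)\,m\,q^{h^*m^2},
\end{equation}
where
\begin{equation*}
h^*=\frac{144}{hf_h^2},\qquad \gamma_h^*=\gamma_h\sqrt{abc}\left(\frac{12}{hf_h}\right)^{3/2}.
\end{equation*}
The number $h^*$ determines the square class of $h$, hence $f_h$, and hence $h$. The inner sums in \eqref{dual} consequently have distinct leading exponents, leading coefficients equal to one, and integer coefficients. Since the left-hand side also has integer coefficients, induction on $h^*$ shows that every $\gamma_h^*$ is an integer.

Now take $h=a+b+c$. The inequality between the arithmetic and geometric means is strict, and so
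\begin{equation*}
1\le(\gamma_h^*)^2=\frac{1728\,abc}{f_h^3(a+b+c)^3}<\frac{64}{f_h^3}.
\end{equation*}
This forces $f_h=3$, and then $\gamma_h^*=1$ because $64/27<4$. In other words,
\begin{equation}\label{cubic}
(a+b+c)^3=64abc.
\end{equation}
Equation \eqref{dual} shows that $e_{1/a}e_{1/b}e_{1/c}$ is also thin, so \eqref{cubic} holds for $(1/a,1/b,1/c)$ as well. Rescale so that $a+b+c=4$. The two equations give $abc=1$ and $ab+bc+ca=4$. Hence the rational numbers $a,b,c$ are the roots of
\begin{equation*}
X^3-4X^2+4X-1=(X-1)(X^2-3X+1),
\end{equation*}
which is absurd. Together with \eqref{jacobi}, this completes the proof.
\end{proof}

We will also need to know that the cancellation in \eqref{jacobi} does not survive a second order perturbation.

\begin{proposition}\label{second}
If $\xi\in\mathbb R^3$ is nonzero and $\xi_1+\xi_2+\xi_3=0$, then the following series is not thin:
\begin{equation}\label{weighted}
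\sum_{n\in\mathbb N^3}\chi(n_1n_2n_3)\left(\xi_1n_1^2+\xi_2n_2^2+\xi_3n_3^2\right)^2q^{n_1^2+n_2^2+n_3^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let a prime denote $q\,\d/\d q$. Set $P=e_1'/e_1=E_2(24\tau)$ and $Q=E_4(24\tau)$, so that $P'=2(P^2-Q)$ by Ramanujan's differential equation. Since $2\sum_{i<j}\xi_i\xi_j=-|\xi|^2$, the series \eqref{weighted} equals
\begin{equation*}
|\xi|^2\left(e_1^2e_1''-e_1(e_1')^2\right)=|\xi|^2e_1^3P'.
\end{equation*}
We also have
\begin{equation*}
(e_1^3)''=e_1^3\left(9P^2+3P'\right)=9e_1^3Q+\frac{15}2e_1^3P'.
\end{equation*}
The left-hand side is thin by \eqref{jacobi}. If \eqref{weighted} were thin, then $e_1^3Q$ would be a nonzero thin cusp form of weight $\frac{11}2$, contrary to Vign\'eras's theorem.
\end{proof}

\section{Proofs for $F(a,b,c,x)$, $F(b,x)$, and other one-parameter families}\label{sec:one}

In this section we will prove Theorem \ref{curves}. This includes the case of lines in Theorem \ref{main}, since a line can be parameterized as $V_0+xV$, with $V_0$ on the boundary of $\Delta$ and $V$ in $\Delta$.

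\begin{proof}[Proof of Theorem \ref{curves}]
If three of the $a_j$ coincide, then the function is differentially algebraic by \eqref{rogers}. Conversely, suppose that it is differentially algebraic. The family has the form \eqref{family} with $r=1$. By Propositions \ref{limit} and \ref{ostrowski}, the exponents of $D(w)$ lie in a finitely generated field $\KK\subset\mathbb R$, which we are free to enlarge.

First suppose that $|I|=2$. With the $\alpha_j$ evaluated at $x=0$, write
\begin{equation*}
\prod_{j\in I}e_{1/\alpha_j}=\sum_Ag(A)q^A,\qquad\prod_{j\notin I}e_{\alpha_j}=\sum_Bh(B)q^B,
\end{equation*}
retaining only the nonzero terms. The coefficients are integers, the first terms are $q^{A_0}$ and $q^{B_0}$, and $h(B)=O(\sqrt B)$ trivially. Since $\nu=1$, we have
\begin{equation*}
D(w)=\sum_{A,B}g(A)h(B)\,A\,(AB)^{-3/4}e^{-\sqrt{AB}\,w}.
\end{equation*}
Enlarge $\KK$ so that it contains $\sqrt{A_0}$, $\sqrt{B_0}$, and the square roots of the finitely many $B$ for which $|h(B)|\ge B/B_0$. By Theorem \ref{thin}, there are least exponents $A_1$ and $B_1$ whose square roots are not in $\KK$. The number $\lambda=\min(\sqrt{A_1B_0},\sqrt{A_0B_1})$ is not in $\KK$, so the coefficient of $e^{-\lambda w}$ in $D$ must vanish. If $\sqrt{AB}=\lambda$, then $A\ge A_1$ or $B\ge B_1$, and hence $(A,B)$ is either $(A_1,B_0)$ or $(A_0,B_1)$. Both pairs must occur and cancel, which gives $A_1B_0=A_0B_1$ and $g(A_1)A_1=-h(B_1)A_0$. But then $|h(B_1)|\ge A_1/A_0=B_1/B_0$, contrary to the choice of $\KK$.

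We can therefore assume that $I=\{4\}$ or $I=\{1,2,3\}$. For $j\le3$, let $\beta_j=\alpha_j$ in the first case, and $\beta_j=1/\alpha_j$ in the second. If $e_{\beta_1(0)}e_{\beta_2(0)}e_{\beta_3(0)}=\sum\gamma(R)q^R$, then $D$ has the form
\begin{equation}\label{shape}
\sum_R\sum_{m=1}^\infty\gamma(R)\chi(m)\rho(m,R)\,e^{-\kappa m\sqrt R\,w},\qquad\kappa>0,\quad\rho(m,R)>0.
\end{equation}
Whenever a series of this form is differentially algebraic, $\sum\gamma(R)q^R$ is thin. To see this, let $\KK$ contain $\kappa$ and the exponents of \eqref{shape}. If $R$ were the least number with $\gamma(R)\ne0$ and $\sqrt R\notin\KK$, then nothing could cancel its term with $m=1$, and $\kappa\sqrt R$ would be an exponent outside $\KK$. Theorem \ref{thin} now shows that $\beta_1(0)=\beta_2(0)=\beta_3(0)$.

It remains to prove that the three functions $\beta_j$ are identical. Suppose not. Let $\beta$ be their average, and write $\beta_j=\beta\,(1+\epsilon_j)$. Then $\epsilon_1+\epsilon_2+\epsilon_3=0$, and
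\begin{equation*}
\epsilon(x)=x^l\xi+O(x^{l+1})
\end{equation*}
for some $l\ge1$ and some nonzero $\xi\in\mathbb R^3$ whose coordinates sum to zero. Form the function $G(s,u)$ of the larger family $\beta_j=\beta(x)(1+u_j)$, with $u_0=0$. It is symmetric in $u_1,u_2,u_3$. The function $G(s,\epsilon(x))$ is differentially algebraic by hypothesis, and $G(s,0)$ is differentially algebraic by \eqref{rogers}. The same is therefore true of
\begin{equation*}
\widetilde G(s):=\frac{G(s,\epsilon(x))-G(s,0)}{(sx^l)^2}.
\end{equation*}
Put $s=iT+w$. In the coordinates of \eqref{D}, the point $u=\epsilon(x)$ is
\begin{equation*}
v=iT\epsilon(x)=sx^l(\xi+o(1)),
\end{equation*}
which tends to zero. Expand the left-hand side of \eqref{D} in a Taylor series in $v$. The linear term vanishes at our point, by symmetry and because $v_1+v_2+v_3=0$. The remainder after the quadratic term is $O(|v|^3)$ uniformly in $T$, by Cauchy's estimates. Hence, locally uniformly in $w$,
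\begin{align*}
\widetilde G(iT+w)\longrightarrow{}&\frac12(\xi\cdot\nabla_v)^2D(w,0)\\
={}&\frac18\sum_{n\in\mathbb N^4}\chi(n)\rho_n\lambda_n^2
\left(\frac{\xi_1n_1^2+\xi_2n_2^2+\xi_3n_3^2}{n_1^2+n_2^2+n_3^2}\right)^2e^{-\lambda_nw},
\end{align*}
where $\lambda_n$ is evaluated at $x=0$, $u=0$. This limit is differentially algebraic, by the argument at the end of the proof of Proposition \ref{limit}. It has the form \eqref{shape} with $m=n_4$ and $R=n_1^2+n_2^2+n_3^2$, where $\sum\gamma(R)q^R$ is now the series \eqref{weighted}. That series must be thin, which contradicts Proposition \ref{second}.
\end{proof}

\section{Proofs for $F(b,c)$, $F(a,b,c,d)$, and planar families}\label{sec:several}

The remaining cases of Theorem \ref{main} will follow from part (ii) of Proposition \ref{ostrowski}. We first check that enough directions survive cancellation.

\begin{proposition}\label{directions}
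Let $W$ be a real vector space of dimension $r\in\{2,3\}$, spanned by vectors $\ell_1,\ell_2,\ell_3$ which lie in an open half-space. For $\ell\in W$, let $\gamma(\ell)$ be the sum of $\chi(n_1n_2n_3)$ over the $n\in\mathbb N^3$ with $n_1^2\ell_1+n_2^2\ell_2+n_3^2\ell_3=\ell$. Then the directions of the vectors with $\gamma(\ell)\ne0$ are dense in a nonempty open subset of $\mathbb P(W)$.
\end{proposition}

\begin{proof}
If $r=3$, there is no cancellation. If $r=2$, we can reorder the vectors so that $\ell_1,\ell_2$ are independent and $\ell_3=\sigma\ell_1+\sigma'\ell_2$, with $\sigma>0$ and $\sigma'\ge0$. When $\sigma'=0$, the value of $\gamma(R\ell_1+m^2\ell_2)$ is $\chi(m)$ times the coefficient of $q^R$ in $e_1e_\sigma$. That coefficient is nonzero for arbitrarily large $R$ by Theorem \ref{thin}, and the result follows by varying $m$.

When $\sigma'>0$, fix a large $n_1$ prime to $6$. If another triple $(m_1,m_2,m_3)$ represents the same vector as $(n_1,n_2,1)$, then $m_3>1$ and
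\begin{equation*}
m_1^2+\sigma m_3^2=n_1^2+\sigma,\qquad n_2^2-m_2^2=\sigma'(m_3^2-1).
\end{equation*}
This requires $\sigma$ and $\sigma'$ to be rational. By the divisor bound, the first equation has $O(n_1^\varepsilon)$ solutions $(m_1,m_3)$, and for each of them the second has $O(n_1^\varepsilon)$ solutions $(n_2,m_2)$. Thus all but $O(n_1^{2\varepsilon})$ values of $n_2$ prime to $6$ give $\gamma=\pm1$. The corresponding ratios $n_2/n_1$ become dense in $(0,\infty)$ as $n_1\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lines were treated in Section \ref{sec:one}. In each remaining case we will choose coordinates of the form \eqref{family}, in which $\lambda_n^2(0,u)$ is a rational function of $u$ over a fixed finitely generated field $\KK_0\subset\mathbb R$. We take the coordinates of $u_0$ to be algebraically independent over $\KK_0$, and identify $\KK=\KK_0(u_0)$ with $\KK_0(u)$. The number $\lambda_n(0,u_0)$ then determines the function $\lambda_n(0,u)$, so an exponent of $D$ is determined by its size $\lambda$. Sort the exponents according to the class of $\lambda^2$ in $\KK^\times/\KK^{\times2}$. Square roots of elements of distinct classes are linearly independent over $\KK$. Consequently, \emph{the smallest exponent in each class is new}.

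For $F(b,c)$ we use $(a_1,a_2,a_3,a_4)=(x,xu,1,u)$ and $\KK_0=\mathbb Q$. Then
\begin{equation*}
u\lambda_n^2=(n_2^2+un_1^2)(n_3^2+un_4^2).
\end{equation*}
Let $p$ and $p'$ be distinct primes greater than $3$. By unique factorization in $\mathbb Q[u]$, the indices in the same class as $(1,1,p,p')$ are $(k,k,lp,lp')$ and $(lp',lp,k,k)$, with $k,l\in\mathbb N$. The least size occurs for the two indices with $k=l=1$. Both carry the sign $\chi(pp')$, so they do not cancel, and they produce a new exponent. Its direction is determined by
\begin{equation*}
\frac{2}{\lambda}\frac{\d\lambda}{\d u}=-\frac1{u_0}+\frac1{1+u_0}+\frac1{u_0+(p/p')^2}.
\end{equation*}
These numbers are dense in an interval. By Propositions \ref{limit} and \ref{ostrowski}, $F(b,c)$ is not differentially algebraic.

Now let $\Lambda$ have dimension $r\in\{2,3\}$. Then $\Lambda$ meets the interior of a face of $\Delta$. Indeed, if $r=2$, the polygon $\Lambda\cap\overline\Delta$ has at least three sides, and at most one of them lies on an edge of $\Delta$. Suppose that the face is $a_4=0$, and let $V_0\in\Lambda$ be an interior point of it. Parameterize $\Lambda$ by
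\begin{equation*}
(a_1,a_2,a_3,a_4)=V_0+u_1V_1+\dots+u_{r-1}V_{r-1}+xV,
\end{equation*}
where the fourth coordinate of each $V_i$ is $0$, and that of $V$ is $1$. This has the form \eqref{family} with $I=\{4\}$, for any small $u_0$. Let $\KK_0$ be generated by the coordinates of the $V_i$. The functions $\ell_j(u)=a_j(0,u)$, for $j\le3$, are positive at $u_0$ and span the space $W$ of affine functions of $u$. We have
\begin{equation*}
\lambda_n^2=n_4^2\,\ell(u),\qquad\ell=n_1^2\ell_1+n_2^2\ell_2+n_3^2\ell_3,
\end{equation*}
and $\rho_n$ depends only on $n_4$ and $\ell$. The direction of $\mu_n$ is that of $(2\ell(u_0),\nabla\ell)$, which is the image of $\ell$ under a linear isomorphism $W\to\mathbb R^r$.

Consider a square class which contains some $\ell$ with $\gamma(\ell)\ne0$, and choose such an $\ell$ with $\ell(u_0)$ least. The terms of $D$ with $\lambda_n^2=\ell$ and $n_4>1$ contribute nothing, because $\gamma(\ell/n_4^2)=0$. Hence the class contains an exponent of $D$, and therefore a new one. Affine functions in the same square class are proportional, so every direction in Proposition \ref{directions} gives the direction of a new exponent. Propositions \ref{limit} and \ref{ostrowski} again show that $F$ is not differentially algebraic on $\Lambda$.
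\end{proof}

\section{Formulas for $F(1,2,8,8)$ and $F(1,1,4,8)$}\label{sec:new}

Theorem \ref{main} does not prevent an isolated value of $F$ from belonging to a family of two-dimensional sums. That is how $F(1,4)$ and $F(2,2)$ were evaluated in \cite{Ro}. Rogers found two-dimensional sums for $F(1,2,8,8)$ and $F(1,1,4,8)$ as well, but did not reduce them to known functions. In our notation, his identities are
\begin{equation*}
e_1e_2e_8^2=\sum_{m,n\ge1}m\chi_{-3}(m)\chi_8(n)q^{16m^2+3n^2},\qquad
e_1^2e_4e_8=\sum_{m,n\ge1}m\chi_{-3}(m)\chi_8(n)q^{8m^2+6n^2},
\end{equation*}
where $\chi_{-3}$ and $\chi_8$ are Kronecker symbols. If we define
\begin{equation*}
H(x):=\sum_{m,n\ge1}\frac{m\chi_{-3}(m)\chi_8(n)}{(m^2+x^2n^2)^2},
\end{equation*}
then \eqref{integral} gives
\begin{equation}\label{twoD}
F(1,2,8,8)=\frac{361}{256}H\Big(\frac{\sqrt3}4\Big),\qquad F(1,1,4,8)=\frac{49}{16}H\Big(\frac{\sqrt3}2\Big).
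\end{equation}
We will reduce $H(x)$ to an integral of the same kind as his formula for $F(2,2)$. The facts about elliptic functions that we need can be found in \cite[Chapter 22]{WW}.

\begin{theorem}
For $0<k<1$, let $y$ be the root in $(0,1)$ of $k^4y^4-6k^2y^2+4(1+k^2)y-3=0$. Set
\begin{gather*}
p:=4+6k+k^2-2k(2+4k+3k^2)y+k^3(2+k)y^2,\\
J(\kappa):=\int_0^\kappa\frac{p\,\sqrt{y(1-y)}}{(1-k)\sqrt{1+k}\,(1+ky)^3}\;{_2F_1}\left(\substack{\frac12,\frac12\\1};k^2\right)\d k.
\end{gather*}
If $x>0$, and $\kappa$ is the elliptic modulus for which $K'/K=4x/3$, then
\begin{equation}\label{Hformula}
H(x)=\frac{\pi^2}{36x}J(\kappa).
\end{equation}
In particular,
\begin{equation*}
F(1,2,8,8)=\frac{361\pi^2}{2304\sqrt3}\,J\Big(\cos\frac\pi{12}\Big),\qquad
F(1,1,4,8)=\frac{49\pi^2}{288\sqrt3}\,J\Big(\tan^2\frac{5\pi}{24}\Big).
\end{equation*}
\end{theorem}

\begin{proof}
Differentiate the partial fraction expansion
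\begin{equation*}
\sum_{m\ge1}\frac{m\chi_{-3}(m)}{m^2+t^2}=\frac\pi{\sqrt3}\frac{\sinh(\pi t/3)}{\sinh\pi t}=\frac\pi{\sqrt3}\sum_{m\ge1}\chi_{-3}(m)e^{-2\pi mt/3},
\end{equation*}
set $t=xn$, and sum against $\chi_8(n)$. Writing $q=e^{-2\pi x/3}$ from now on, we get
\begin{equation*}
H(x)=\frac{\pi^2}{3\sqrt3\,x}S(q),\qquad S(q):=\sum_{m,n\ge1}\frac mn\chi_{-3}(m)\chi_8(n)q^{mn}.
\end{equation*}
Let $k$ be the modulus with nome $q^2$, and let $z=2K/\pi={_2F_1}(\frac12,\frac12;1;k^2)$. For real $u$, write $\dn(u+iK'/2)=X-iY$. The addition theorem gives
\begin{equation*}
X=\frac{\sqrt{1+k}\,\dn u}{1+k\sn^2u},\qquad Y=\frac{k\sqrt{1+k}\,\sn u\cn u}{1+k\sn^2u},
\end{equation*}
while the Fourier series for $\dn$ gives
\begin{equation*}
Y=\frac2z\sum_{m\ge1}\frac{q^m-q^{3m}}{1+q^{4m}}\sin\frac{2mu}z.
\end{equation*}
Differentiate this series twice, and set $u=2K/3$. Since $\sum_n\chi_8(n)t^n=(t-t^3)/(1+t^4)$, the result is
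\begin{equation*}
-Y''=\frac{4\sqrt3}{z^3}\;q\frac{\d S}{\d q}.
\end{equation*}
By the triplication formula, the roots of the quartic in the theorem are the values of $\sn^2$ at the four pairs of points of order three in its period lattice. Only the real pair gives a value in $(0,1)$, so $\sn^2(2K/3)=y$. The equation $\dn''=(2-k^2)\dn-2\dn^3$ now yields a second expression at $u=2K/3$:
\begin{equation*}
-Y''=Y\left(6X^2-2Y^2-2+k^2\right)=\frac{k\sqrt{1+k}\;p\,\sqrt{y(1-y)}}{(1+ky)^3}.
\end{equation*}
Comparing the two expressions, and using $\d q/q=\d k/\left(k(1-k^2)z^2\right)$, we find that $S(q)=J(\kappa)/(4\sqrt3)$. This proves \eqref{Hformula}.

The ratio $K'/K$ equals $1/\sqrt3$ when the modulus is $\cos(\pi/12)$. By Landen's transformation, it equals $2/\sqrt3$ when the modulus is $(1-\sin\frac\pi{12})/(1+\sin\frac\pi{12})=\tan^2(5\pi/24)$. The two evaluations follow from \eqref{twoD}.
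\end{proof}

\section{Conclusion}

We will close by noting what has not been proved. Our negative results concern a single formula valid on an open set of parameters. They say nothing about the arithmetic of an individual value of $F$, and they leave room for expressions whose length grows with the level of the eta product. They also do not apply to infinite series, or to definite integrals such as \eqref{integral} in which the parameters occur inside modular functions in the integrand.

We expect that the conclusion of Theorem \ref{curves} holds for every algebraic curve in $\Delta$. Our proof needs the curve to reach the boundary with simple zeros, so it does not cover $F(x,x)=F(1,x,x,x^2)$, or curves which stay away from the boundary.

\begin{thebibliography}{99}

\bibitem{Bo} D. W. Boyd, Mahler's measure and special values of $L$-functions, \emph{Experiment. Math.} \textbf{7} (1998), 37--82.

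\bibitem{Bru} J. H. Bruinier, On a theorem of Vign\'eras, \emph{Abh. Math. Sem. Univ. Hamburg} \textbf{68} (1998), 163--168.

\bibitem{Br} F. Brunault, Regulators of Siegel units and applications, \emph{J. Number Theory} \textbf{163} (2016), 542--569.

\bibitem{Ko} E. R. Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, 1973.

\bibitem{LO} R. J. Lemke Oliver, Eta-quotients and theta functions, \emph{Adv. Math.} \textbf{241} (2013), 1--17.

\bibitem{Os} A. Ostrowski, \"Uber Dirichletsche Reihen und algebraische Differentialgleichungen, \emph{Math. Z.} \textbf{8} (1920), 241--298.

\bibitem{Ro} M. Rogers, Hypergeometric formulas for lattice sums and Mahler measures, arXiv:0806.3590; \emph{Int. Math. Res. Not.} (2011), 4027--4058. References are to the arXiv version.

\bibitem{RY} M. Rogers and B. Yuttanan, Modular equations and lattice sums, arXiv:1001.4496.

\bibitem{RZ1} M. Rogers and W. Zudilin, From $L$-series of elliptic curves to Mahler measures, \emph{Compos. Math.} \textbf{148} (2012), 385--414.

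\bibitem{RZ2} M. Rogers and W. Zudilin, On the Mahler measure of $1+X+1/X+Y+1/Y$, \emph{Int. Math. Res. Not.} (2014), 2305--2326.

\bibitem{Sh} G. Shimura, On modular forms of half integral weight, \emph{Ann. of Math.} \textbf{97} (1973), 440--481.

\bibitem{Te} A. Terras, Bessel series expansions of the Epstein zeta function and the functional equation, \emph{Trans. Amer. Math. Soc.} \textbf{183} (1973), 477--486.

\bibitem{Vi} M.-F. Vign\'eras, Facteurs gamma et \'equations fonctionnelles, in \emph{Modular Functions of One Variable VI}, Lecture Notes in Math. \textbf{627}, Springer, 1977, 79--103.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\bibitem{Zu} W. Zudilin, Regulator of modular units and Mahler measures, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{156} (2014), 313--326.

\end{thebibliography}

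\end{document}
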